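# Exact Multiply Robust Prediction Sets with Coarsened Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** When calibration outcomes are missing or coarsened, a prediction set can be calibrated with an estimated efficient influence function. The coverage bounds of Paul, Kuchibhotla and Tchetgen Tchetgen (2025) for this approach have two parts: a mixed-bias term $d$ from nuisance estimation, and a calibration remainder. We remove the remainder. For every sample size and every bounded estimating function, our randomized procedure has coverage within $d$ of $1-\alpha$, with no monotonicity, continuity or margin condition. Coverage is therefore exactly $1-\alpha$ in every multiply robust configuration. Under bounded variation, the coverage of the realized set is within $d+O(n^{-1/2})$ of $1-\alpha$ in root mean square. Under a further continuity condition, a cross-fitted version has the smallest asymptotic variance among rules that solve the estimating equation exactly in expectation. In the classical missing data problem, we show that no consistent threshold rule can improve the resulting product bound, even by a constant factor.

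## 1 Introduction and Motivation

Split conformal prediction turns $n$ calibration points into a set that covers a new outcome with probability at least $1-\alpha$. With randomization, the probability is exactly $1-\alpha$ (Vovk et al., 2005). If some calibration outcomes are unobserved, coverage has to be estimated through propensity scores and outcome regressions. An efficient influence function combines them so that the population bias $d$ is a sum of products of their errors. Its sample paths are not monotone in the threshold, however, so the conformal argument does not apply.

Paul, Kuchibhotla and Tchetgen Tchetgen (2025), henceforth PKT, study two responses. Their procedure RSP solves the empirical estimating equation. Under bounded variation and a second-moment condition with inflation term $d'$, their Theorem 3 gives
$$|\text{coverage}-(1-\alpha)|\le d+\mathfrak C\log(en)\,(\sqrt d+n^{-1/4})(n^{-1/2}+n^{-1/4}\sqrt{d'}).$$
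Their procedure RSCP evaluates the regressions at a pilot threshold. If this makes the estimating function monotone, their Theorem 4 gives
$$-d-\Delta_{\rm init}\le \text{coverage}-(1-\alpha)\le d+\Delta_{\rm init}+O(n^{-1}),$$
where $\Delta_{\rm init}$ reflects the error of the pilot. Neither bound gives finite-sample validity when the regressions are correct and the propensity scores are not, although $d=0$ in that case.

We construct a procedure, Robust Exact Prediction (REP), for which
$$|\text{coverage}-(1-\alpha)|\le d\qquad\text{for every } n. \tag{1}$$
A coverage identity is not enough by itself, since a coin flip between the empty set and the whole outcome space has exact coverage. We therefore also show that the sets returned by REP can be as accurate as those of RSP to first order.

### 1.1 Notation and semiparametric ingredients

We condition throughout on the training data used to fit a score $R=R(X,Y)$ and the nuisance functions. The calibration observations $O_1,\dots,O_n$ and the test observation are i.i.d. from $P$, and $P_n$ is the empirical measure of the calibration sample. The coarsening level is $C$. Only the baseline covariates $X$ are seen when $C=0$, and everything is seen when $C=\infty$.

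A known function $\tau(O)\in\{0,1\}$ marks the target population, and $p=P\tau>0$ is unknown. The main cases are $\tau=\mathbf 1\{C=0\}$ and $\tau\equiv1$. Put $\alpha_0=\min(\alpha,1-\alpha)$.

Let $\{\mathcal C_\lambda:\lambda\in\Lambda\}$ be a family of prediction sets with coverage
$$F(\lambda)=\mathbb P(Y\in\mathcal C_\lambda(X)\mid\tau=1).$$
The family contains the empty set, indexed by $-\infty$, and the whole space, indexed by $+\infty$. We call these two sets *trivial*.

An *estimating function* is a known, jointly measurable $\phi_\lambda(o)$ with $\phi_{-\infty}=-(1-\alpha)\tau$ and $\phi_{+\infty}=\alpha\tau$. Define
$$\Phi(\lambda)=P\phi_\lambda,\qquad b(\lambda)=\frac{\Phi(\lambda)}p-\{F(\lambda)-(1-\alpha)\},\qquad d=\sup_\lambda|b(\lambda)|. \tag{2}$$
In applications $\phi$ is the estimated influence function. For $\tau\equiv1$ it is $f-(1-\alpha)$ in the notation of PKT, and their $d_{\sf RSP}$ and $d_{\sf RSCP}$ are upper bounds on $d$.

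### 1.2 Related literature

Weighted conformal prediction is valid when the propensity score is known (Tibshirani et al., 2019). Its coverage bound has a first-order error when the score is estimated (Lei and Candès, 2021). Yang et al. (2024) obtain a product bias with an $O(n^{-1/2})$ remainder, and PKT sharpen and generalize that result. Barnatchez et al. (2026) give asymptotic guarantees of this kind under runtime confounding. Han et al. (2026) obtain expected coverage error of order $n^{-1}$ in a model with a censored covariate.

Conformal risk control (Angelopoulos et al., 2024) and its refinement by Bai and Ramdas (2026) concern monotone losses. For general bounded losses, Angelopoulos (2026) and Aldirawi et al. (2026) bound the excess risk by $n^{-1/2}$ up to logarithms. The latter show that their bound is sharp for the usual selection rule.

Our construction uses several known ideas.

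- The update and its telescoping sum are relatives of adaptive conformal inference (Gibbs and Candès, 2021) and online risk control (Feldman et al., 2023). Qiao et al. (2026) give a doubly robust online recursion for long-run coverage.
- Returning a random iterate is the online-to-batch conversion (Cesa-Bianchi et al., 2004).
- Tracking a promised expected value is familiar from dynamic contracts (Spear and Srivastava, 1987).
- The lower bound uses the random-sign mixtures of Robins et al. (2009), in the structure-agnostic formulation of Balakrishnan et al. (2023) and Jin and Syrgkanis (2024). Those papers bound estimation error, whereas we bound marginal coverage error.

What we add is a way to cancel the telescoping remainder exactly, with $p$ unknown, while keeping the returned threshold concentrated.

### 1.3 Contributions and Organization

1. We prove (1) assuming only that $\phi$ is bounded (Theorem 3). This removes the remainders in Theorems 3 and 4 of PKT, along with their variation, second-moment, monotonicity and jump conditions.
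2. We show that REP concentrates at rate $n^{-1/2}$ (Theorem 4), and that a cross-fitted version attains the optimal constant (Theorem 5).
3. We show that the remaining bias term is minimax, including its constant, in the classical problem (Theorem 2).
4. We obtain exact coverage in all $2^{D+1}$ robust configurations of monotone missingness with $D$ intermediate stages (Theorem 6).

**Organization.** Section 2 treats the classical missing data problem, Section 3 the general theory, and Section 4 monotone and non-monotone missingness. Section 5 discusses limitations. All proofs are in the Supplement.

## 2 Motivating example: Classical missing data problem

Let $C\in\{0,\infty\}$, $\tau=\mathbf 1\{C=0\}$ and $\mathcal C_\theta(x)=\{y:R(x,y)\le\theta\}$. Assume that $R\perp C\mid X$ and $\mathbb P(C=\infty\mid X)>0$. The nuisance functions are
$$\pi^*(x)=\frac{\mathbb P(C=0\mid X=x)}{\mathbb P(C=\infty\mid X=x)},\qquad m^*(\theta,x)=\mathbb P(R\le\theta\mid X=x).$$
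Given estimates $\widehat\pi$ and $\widehat m$, take
$$\phi_\theta(O)=(1-\tau)\,\widehat\pi(X)\{\mathbf 1\{R\le\theta\}-\widehat m(\theta,X)\}+\tau\{\widehat m(\theta,X)-(1-\alpha)\}.$$
We measure the errors on the complete cases:
$$a_\pi=\|(1-\tau)(\widehat\pi-\pi^*)\|_2,\qquad a_m=\sup_\theta\|(1-\tau)\{\widehat m(\theta,\cdot)-m^*(\theta,\cdot)\}\|_2 .$$
These are no larger than the corresponding norms in PKT.

The aim is to draw an index $\widehat\lambda$ with $\mathbb E\Phi(\widehat\lambda)=0$. Suppose more generally that we owe an expected value $z$. We pick a threshold $\theta$ whose estimated value is $z$, and commit to returning it with a small probability $w$. A fresh observation $O$ gives an unbiased reading of $\Phi(\theta)$. On the remaining probability we then owe the value $z'$ defined by
$$z=w\,\phi_\theta(O)+(1-w)z'.$$
We repeat this until very little probability remains. The last debt is paid with the two trivial sets, whose coverage is known. Algorithm 1 below gives the details.

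**Theorem 1.** *Suppose that $\widehat\pi$ is nonnegative and bounded, and that each $\widehat m(\cdot,x)$ is a distribution function. For every $n$ and every tuning, REP satisfies*
$$\big|\mathbb P(Y_{n+1}\in\mathcal C_{\widehat\lambda}(X_{n+1})\mid C_{n+1}=0)-(1-\alpha)\big|\le\frac{a_\pi a_m}{p}.$$
*With the default tuning of Section 3, also $\|F(\widehat\lambda)-(1-\alpha)\|_2\le a_\pi a_m/p+O(n^{-1/2})$.*

Coverage is thus exactly $1-\alpha$ if either nuisance function is correct. Table 1 compares the available bounds.

| Method | $a_\pi=0,\ a_m>0$ | $a_\pi>0,\ a_m=0$ |
|---|---|---|
| Weighted conformal prediction | $0$ | $O(a_\pi)$ |
| RSP (Yang et al., 2024) | $O(n^{-1/2})$ | $O(n^{-1/2})$ |
| RSP (PKT) | $O((n^{-3/4}+a_mn^{-1/2})\log n)$ | $O(n^{-3/4}\log n)$ |
| RSCP (PKT) | $0$ | $O(a_\pi n^{-1/2})$ |
| REP | $0$ | $0$ |

*Table 1. Bounds on undercoverage. The second RSCP entry holds with high probability under Lipschitz and margin conditions. The REP entries also bound overcoverage.*

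The pilot term of RSCP is a real effect. Let $R$ be uniform on $[0,1]$ and independent of $(X,C)$, and take $\widehat m=m^*$ and $\widehat\pi=2\pi^*$. Frozen at a pilot $s\in(0,1)$, the estimating function has mean $2p(\theta-s)+p\{s-(1-\alpha)\}$. Given the pilot, the coverage of RSCP therefore tends to $(s+1-\alpha)/2$.

We next show that the product in Theorem 1 cannot be reduced. Fix $p\in(0,1)$, let $X,Y\in[0,1]$ and $R=Y$, and take $\widehat\pi\equiv p/(1-p)$ and $\widehat m(\theta,x)=\theta$ on $[0,1]$. Let $\mathcal P(\bar a_\pi,\bar a_m)$ consist of the laws in the model above with $\mathbb P(C=0)=p$, $a_\pi\le\bar a_\pi$ and $a_m\le\bar a_m$. Let $P_0$ be the member under which $X,Y,C$ are independent and $X,Y$ are uniform.

**Theorem 2 (Lower bound).** *There is $c=c(\alpha,p)>0$ such that the following holds for $\bar a_\pi,\bar a_m\le c$ and every $n$. Let $\widehat r\in[0,1]$ be any threshold computed from $O_1,\dots,O_n$, $X_{n+1}$ and independent randomness. Then*
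$$\sup_{\mathcal P(\bar a_\pi,\bar a_m)}\big|\mathbb P(Y_{n+1}\le\widehat r\mid C_{n+1}=0)-(1-\alpha)\big|\ \ge\ \frac{\bar a_\pi\bar a_m}{p}\left(1-\frac{\mathbb E_{P_0}|\widehat r-(1-\alpha)|}{\alpha_0}\right).$$

The last factor tends to one for any rule that is consistent at the single law $P_0$. Among such rules, REP is therefore asymptotically minimax with the exact constant.

## 3 Exact calibration under general missingness patterns

The coverage guarantee needs one assumption.

**Assumption 1 (Boundedness).** There is a known $B\ge1$ with $|\phi_\lambda(o)|\le B$ for all $\lambda$ and $o$.

---

**Algorithm 1: Robust Exact Prediction (REP)**

*Input.* A split of the calibration sample into $\mathcal D_1,\mathcal D_2,\mathcal D_3$, of sizes $n_1,n_2,n_3$, and integers $\beta\ge2$ and $1\le k\le n_3$. Put $\kappa=\alpha_0k/n_3$ and write $\mathcal D_2=(O'_1,\dots,O'_{n_2})$.

1. From $\mathcal D_1$, build a measurable map $z\mapsto\lambda(z)\in\Lambda$, intended as an approximate inverse of $\Phi$. Start with an empty list, $W_0=1$ and $z_0=0$.

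2. For $t=1,\dots,n_2$, put $\eta_t=\beta/(n_2+1-t)$. If $(1+\eta_t)|z_{t-1}|+\eta_tB>\kappa$, leave the loop. Otherwise set
$$\lambda_t=\lambda(z_{t-1}),\qquad W_t=\frac{W_{t-1}}{1+\eta_t},\qquad z_t=z_{t-1}-\eta_t\{\phi_{\lambda_t}(O'_t)-z_{t-1}\},$$
and add $\lambda_t$ to the list with weight $w_t=\eta_tW_t$. Let $T$ be the number of completed rounds.

3. Read $\mathcal D_3$ in order until $k$ units with $\tau=1$ have appeared or the sample is exhausted. Set
$$g=\frac{\text{number of units read with }\tau=1}{k},\qquad h=\frac{\text{number of units read}}{k},\qquad W'=1-g(1-W_T).$$

4. Draw $\widehat\lambda$ as follows. Each listed index has probability $g$ times its weight. The index $+\infty$ has probability $(1-\alpha)W'+hW_Tz_T$, and $-\infty$ has probability $\alpha W'-hW_Tz_T$. Return $\mathcal C_{\widehat\lambda}$.

---

Here $W_t$ is the probability not yet assigned, and $z_t$ is the value owed on it. The stopping rule keeps this debt small enough for step 4 to pay. Step 3 deals with the unknown $p$. The step sizes *increase*: early iterates are stable and receive most of the weight, while later steps drive the unassigned probability down quickly.

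**Theorem 3 (Coverage guarantee for REP).** *Under Assumption 1, step 4 defines a probability distribution. For every $P$, every tuning and every map in step 1,*
$$\mathbb E[\Phi(\widehat\lambda)\mid\mathcal D_1]=0 .$$
*Consequently*
$$\mathbb P\big(Y_{n+1}\in\mathcal C_{\widehat\lambda}(X_{n+1})\mid\tau(O_{n+1})=1\big)=1-\alpha-\mathbb E\,b(\widehat\lambda)\ \in\ [1-\alpha-d,\ 1-\alpha+d]. \tag{3}$$
*Moreover, $\mathbb E\,\phi_{\widehat\lambda}(O_{n+1})=0$ whenever $O_1,\dots,O_{n+1}$ are merely exchangeable.*

**Remark 1 (Non-monotone losses).** Let $\mathcal L_\lambda(o)\in[0,1]$ be any loss with $\mathcal L_{+\infty}=0$ and $\mathcal L_{-\infty}=1$. Take $\tau\equiv1$ and $\phi_\lambda=\alpha-\mathcal L_\lambda$. Theorem 3 then gives risk exactly $\alpha$ under exchangeability, with no order on $\Lambda$. If no action has loss identically one, any action may be returned in place of $-\infty$, and the risk is at most $\alpha$.

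To study accuracy, we specialize to the threshold sets $\{y:R(x,y)\le\theta\}$.

**Assumption 2 (Bounded variation).** We have $\phi_\theta=\phi^+_\theta-\phi^-_\theta$, where each $\theta\mapsto\phi_\theta^\pm(o)$ is non-decreasing, right-continuous and $[0,B]$-valued. Also $\phi_\theta\to\phi_{\pm\infty}$ pointwise as $\theta\to\pm\infty$.

By the Jordan decomposition, this is the bounded variation condition of PKT with the natural limits added. Their exclusion of fixed jumps is dropped, so scores may be discrete.

We break ties in the usual way. Take $\Lambda=(\mathbb R\times[0,1])\cup\{\pm\infty\}$. The index $(\theta,u)$ means $\{R\le\theta\}$ with probability $u$ and $\{R<\theta\}$ otherwise, and we set $\phi_{(\theta,u)}=u\phi_\theta+(1-u)\phi_{\theta-}$. This does not change $d$.

For a probability measure $Q$, define $\lambda_Q(z)$ as follows.

- If $z\le Q\phi_{-\infty}$, it is $-\infty$.
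- Otherwise, if $z\ge Q\phi_{+\infty}$, it is $+\infty$.
- In the remaining case it is $(\theta,u)$, where $\theta=\inf\{t:Q\phi_t\ge z\}$ and $u$ is the largest solution of $Q\phi_{(\theta,u)}=z$ in $[0,1]$.

Thus $\lambda_{P_n}(0)$ is RSP with tie-breaking. Under Assumption 2, step 1 always uses $\lambda_Q$ with $Q$ the empirical measure of $\mathcal D_1$.

**Theorem 4 (Accuracy of REP).** *Suppose that Assumption 2 holds, $n_1,n_2\ge n/3$ and $k\le pn_3/2$. Let $q_n=\mathbb P(\widehat\lambda\in\{\pm\infty\})$. Then*
$$\|F(\widehat\lambda)-(1-\alpha)\|_2\le d+\frac{8\beta B}{p\sqrt n}+\sqrt{q_n},\qquad q_n\le \mathfrak C_\beta\left(\frac{B\log n}{\kappa\sqrt n}\right)^{2\beta}+\mathbb P\{{\rm Bin}(n_3,p)<k\},$$
*where $\mathfrak C_\beta$ depends only on $\beta$. The norm averages over the calibration data and the draw in step 4.*

**Remark 2 (Default tuning).** Fix $\beta$, take $k=1$ and $n_3=\lceil\log^2n\rceil$, and split the remaining data evenly. This uses no knowledge of $p$ and gives $q_n=O\{(\log^6n/n)^\beta\}$. So $q_n$ can be made smaller than any prescribed power of $1/n$. Replacing the empty set by a finite threshold preserves the lower bound in (3). Replacing both trivial sets changes coverage by at most $q_n$.

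The split in Theorem 4 costs a constant factor in variance. To recover it, we give most of the probability to leave-fold-out RSP thresholds and use step 2 only to cancel their bias.

---

**Algorithm 2: Cross-fitted REP**

Let $\delta\in(0,1)$, and divide $\mathcal D_1$ into $K\ge2$ folds of size $\ell=n_1/K$. Let $Q_j$ and $Q_{-j}$ be the empirical measures of fold $j$ and of the other folds. Run Algorithm 1 with the following initial list and values.

1. For each $j$, put $\lambda^{(j)}=\lambda_{Q_{-j}}(0)$.

2. Read fold $j$ in order, adding $\phi_{\lambda^{(j)}}(O)$ to a running sum that starts at zero. Read a further unit only while $|\text{sum}|+B\le\ell\delta\kappa/4$. Let $N_j$ be the number of units read and $S_j$ the final sum.

3. List $\lambda^{(j)}$ with weight $w^{(j)}=(1-\delta)N_j/n_1$, and set
$$W_0=1-\sum_jw^{(j)},\qquad z_0=-\frac{1-\delta}{n_1W_0}\sum_jS_j .$$

---

**Assumption 3 (Continuity near the root).** Let $\phi_*=\phi_{\lambda_P(0)}$, so that $P\phi_*=0$. There are $L_0<\infty$ and $\nu\in(0,1/2]$ such that $\|\phi_\lambda-\phi_*\|_2\le L_0n^{-\nu}$ whenever $|\Phi(\lambda)|\le\rho_n:=n^{-1/2}\log n$.

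The function $\phi$ may depend on $n$ through the training data. By the triangle inequality, Assumption 3 follows from Assumptions 1–4 of PKT whenever $d$ and $d'$ decay at some polynomial rate, however slow.

**Theorem 5 (Exactness with optimal variance).** *Suppose that Assumption 2 holds.*

*(i) For every tuning, Algorithm 2 satisfies $\mathbb E\Phi(\widehat\lambda)=0$, and hence (3).*

*Now add Assumption 3 and put $\sigma^2=P\phi_*^2$. The following hold for $n\ge n_0$, where $n_0$ and $\mathfrak C$ depend only on $\alpha,p,B,\beta,L_0,\nu$.*

*(ii) Take $K=\lceil\log n\rceil$, $\delta=\log^{-2}n$, $k=1$ and $n_3=\lceil\log^2n\rceil$. Choose $n_2\in[n/\log n,\ n/\log n+K]$ so that $K$ divides $n_1$. Then*
$$\mathbb E\{\Phi(\widehat\lambda)+P_n\phi_*\}^2\le\frac{\mathfrak C}{n\log n}.$$
*In particular, $n\,\mathbb E\Phi(\widehat\lambda)^2=\sigma^2+o(1)$.*

*(iii) Let $\widetilde\lambda$ be any randomized rule with $\mathbb E_{P'}[P'\phi_{\widetilde\lambda}]=0$ for every law $P'$ of $O$. Then $n\,\mathbb E\Phi(\widetilde\lambda)^2\ge\sigma^2-\mathfrak C/\log^2n$.*

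**Remark 3 (Interpretation).** If $d=o(n^{-1/2})$, part (ii) gives
$$F(\widehat\lambda)=1-\alpha-P_n\phi_*/p+o_{L_2}(n^{-1/2}).$$
The leading term is that of RSP run on the whole calibration sample. Splitting and randomization therefore have no first-order effect.

## 4 Application: Monotone and non-monotone missing data

Let the full data be $(X,Z^1,\dots,Z^D,Y)$, and put $H_j=(X,Z^1,\dots,Z^j)$ with $H_0=X$. A unit with $C=j\le D$ reveals $H_j$. Put $\tau=\mathbf 1\{C=0\}$ and $I_j=\mathbf 1\{C\ge j\}$ for $1\le j\le D+1$.

We assume missingness at random: for $j\le D$, the probability of $C=j$ given the full data depends only on $H_j$. We also assume that the probability of $C=\infty$ given the full data is positive. The nuisance functions are $m_j^*(\theta)=\mathbb P(R\le\theta\mid H_{j-1})$ for $1\le j\le D+1$, and
$$\pi_1^*=\frac{\mathbb P(C=0\mid X)}{\mathbb P(C\ge1\mid X)},\qquad \pi_j^*=\mathbb P(C\ge j\mid C\ge j-1,H_{j-1})\quad(2\le j\le D+1).$$

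Let their estimates be functions of $H_{j-1}$ with $\widehat m_j\in[0,1]$, $\widehat\pi_1\ge0$, and $\widehat\pi_j\in(0,1]$ for $j\ge2$. Put $\widehat\omega_j=\widehat\pi_1/(\widehat\pi_2\cdots\widehat\pi_j)$ and $\widehat m_{D+2}=m^*_{D+2}=\mathbf 1\{R\le\theta\}$. The influence function of Robins et al. (1994), as used by PKT, rearranges to
$$\phi_\theta=\tau\{\widehat m_1(\theta)-(1-\alpha)\}+\sum_{j=1}^{D+1}I_j\widehat\omega_j\{\widehat m_{j+1}(\theta)-\widehat m_j(\theta)\}. \tag{4}$$
Let $\Gamma_1=\widehat\pi_1-\pi_1^*$, and $\Gamma_j=\widehat\omega_{j-1}(1/\widehat\pi_j-1/\pi_j^*)$ for $j\ge2$. The stagewise errors are
$$A_j=\|I_j\Gamma_j\|_2,\qquad E_j=\sup_\theta\|I_j\{\widehat m_j(\theta)-m_j^*(\theta)\}\|_2 .$$

**Theorem 6 (Monotone missingness).** *Suppose that $\widehat\omega_{D+1}\le\overline\pi$ for some $\overline\pi\ge1$. Then Assumption 1 holds with $B=\overline\pi$, and for every $n$, REP satisfies*
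$$\big|\mathbb P(Y_{n+1}\in\mathcal C_{\widehat\lambda}(X_{n+1})\mid C_{n+1}=0)-(1-\alpha)\big|\le d\le\frac1p\sum_{j=1}^{D+1}A_jE_j ,$$
*with the convention $0\cdot\infty=0$. If each $\widehat m_j$ is a distribution function in $\theta$, then Assumption 2 also holds with $B=\overline\pi$.*

**Remark 4 (Exact multiple robustness).** Coverage equals $1-\alpha$ as soon as one of the two nuisance functions is correct at each stage. PKT obtain finite-sample validity in one of these $2^{D+1}$ configurations, the one in which every propensity score is correct. The proof shows that our bound also holds with their versions of $A_j$ and $E_j$.

**Remark 5 (Non-monotone missingness).** Theorem 3 makes no use of the coarsening pattern. It applies to the estimated influence function in Section S.4 of PKT whenever the fitted weights and regressions are bounded. The coverage error is then at most their bias term $d_{\rm nm}$, with no variation or second-moment condition on the operator-derived regressions.

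## 5 Discussion

Calibration from coarsened data need not add any marginal coverage error to the nuisance bias, and this can be achieved with no first-order loss of precision.

The results have some limits. REP is randomized and depends on the order of the data. It returns a trivial set with probability $q_n$, which can be appreciable unless $n$ is large compared with $(B/\kappa)^2$, and we have not studied its small-sample behaviour numerically. The optimal variance requires Assumption 3 and a different tuning from Theorem 4. Finally, the minimax result covers the classical problem only. We do not claim that $\sum_jA_jE_j$ is optimal for every multi-stage error profile.

## References

Aldirawi, T., Li, Y. and Guo, W. (2026). Conformal risk control under non-monotone losses: Theory and finite-sample guarantees. arXiv:2604.01502.

Angelopoulos, A. N. (2026). Conformal risk control for non-monotonic losses. arXiv:2602.20151.

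Angelopoulos, A. N., Bates, S., Fisch, A., Lei, L. and Schuster, T. (2024). Conformal risk control. *ICLR*.

Bai, T. and Ramdas, A. (2026). A uniform improvement to conformal risk control via a generalization of e-closure. arXiv:2610.35821.

Balakrishnan, S., Kennedy, E. H. and Wasserman, L. (2023). The fundamental limits of structure-agnostic functional estimation. arXiv:2305.04116.

Barnatchez, K., Josey, K. P., Nethery, R. C. and Parmigiani, G. (2026). Debiased machine learning for conformal prediction of counterfactual outcomes under runtime confounding. arXiv:2604.03772.

Cesa-Bianchi, N., Conconi, A. and Gentile, C. (2004). On the generalization ability of on-line learning algorithms. *IEEE Trans. Inform. Theory* 50.

Feldman, S., Ringel, L., Bates, S. and Romano, Y. (2023). Achieving risk control in online learning settings. *TMLR*.

Gibbs, I. and Candès, E. (2021). Adaptive conformal inference under distribution shift. *NeurIPS*.

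Han, K., Ma, Y., Marder, K. and Garcia, T. P. (2026). PRESCCO: Efficient prediction intervals under a right-censored covariate. arXiv:2607.26982.

Jin, J. and Syrgkanis, V. (2024). Structure-agnostic optimality of doubly robust learning for treatment effect estimation. arXiv:2402.14264.

Lei, L. and Candès, E. (2021). Conformal inference of counterfactuals and individual treatment effects. *JRSS B* 83.

Massart, P. (1990). The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Ann. Probab.* 18.

Paul, M., Kuchibhotla, A. K. and Tchetgen Tchetgen, E. J. (2025). Multiply robust conformal risk control with coarsened data. arXiv:2508.15489.

Qiao, X., Lin, Y., Ji, K., Wang, X. and Yao, T. (2026). Counterfactual online conformal prediction under adaptive logging. arXiv:2609.30811.

Robins, J. M., Rotnitzky, A. and Zhao, L. P. (1994). Estimation of regression coefficients when some regressors are not always observed. *JASA* 89.

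Robins, J., Tchetgen Tchetgen, E., Li, L. and van der Vaart, A. (2009). Semiparametric minimax rates. *Electron. J. Stat.* 3.

Spear, S. E. and Srivastava, S. (1987). On repeated moral hazard with discounting. *Rev. Econ. Stud.* 54.

Tibshirani, R. J., Barber, R. F., Candès, E. and Ramdas, A. (2019). Conformal prediction under covariate shift. *NeurIPS*.

Vovk, V., Gammerman, A. and Shafer, G. (2005). *Algorithmic Learning in a Random World*. Springer.

Yang, Y., Kuchibhotla, A. K. and Tchetgen Tchetgen, E. (2024). Doubly robust calibration of prediction sets under covariate shift. *JRSS B* 86.

# Supplement

## S.1 Proof of Theorem 2

Define $\epsilon\in[0,1)$ and $\gamma\ge0$ by
$$\bar a_\pi^2=\frac{\epsilon^2}{(1-p)(1-\epsilon^2)},\qquad \bar a_m^2=(1-p)(1-\epsilon^2)\gamma^2 .$$
Then $\epsilon\gamma=\bar a_\pi\bar a_m$. Choose $c$ small enough that $(1-p)\epsilon\le p$ and $2\gamma\le\alpha_0$.

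Let $\chi(y)=\min\{y/(1-\alpha),(1-y)/\alpha\}$ on $[0,1]$. This function vanishes at both endpoints and has maximum one. It satisfies $|\chi'|\le1/\alpha_0$ and
$$\chi(y)\ge1-|y-(1-\alpha)|/\alpha_0. \tag{E.1}$$

Divide $[0,1]$ into $J$ equal cells. Let $s(x)$ equal $+1$ on one half of each cell and $-1$ on the other, with the $J$ orientations chosen by independent fair coins. Given $s$, define two laws $P_s^\pm$ by taking $X$ uniform and
$$\mathbb P(C=\infty\mid X,Y)=(1-p)\{1+\epsilon s(X)\},\qquad \mathbb P(Y\le y\mid X)=y\pm\gamma\{s(X)-\epsilon\}\chi(y).$$
These are valid laws in the model, and $\mathbb P(C=0)=p$. We have $\widehat\pi-\pi^*=\epsilon s/\{(1-p)(1+\epsilon s)\}$, and $s(X)$ is a fair sign. Hence
$$a_\pi^2=\frac{\epsilon^2}{1-p}\,\mathbb E\frac1{1+\epsilon s}=\bar a_\pi^2,\qquad a_m^2=(1-p)\gamma^2\,\mathbb E[(1+\epsilon s)(s-\epsilon)^2]=\bar a_m^2 .$$
So $P_s^\pm\in\mathcal P(\bar a_\pi,\bar a_m)$.

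Now fix $x$ and average each density over the sign $s=s(x)$.

- An incomplete observation has density $p-(1-p)\epsilon s$, with average $p$.
- A complete observation has density $(1-p)(1+\epsilon s)\{1\pm\gamma(s-\epsilon)\chi'(y)\}$, with average $1-p$.
- The test pair given $C=0$ has density $p^{-1}\{p-(1-p)\epsilon s\}\{1\pm\gamma(s-\epsilon)\chi'(y)\}$, with average $1\mp(\epsilon\gamma/p)\chi'(y)$.

The first two averages form the observed-data density of $P_0$.

When the $n+1$ covariates lie in distinct cells, their signs are independent. On that set the averaged joint density is the product of the averages above. The cell labels are i.i.d. uniform under both the mixture and the product law, so the two laws differ by at most $(n+1)^2/J$ in total variation.

The coverage under $P_s^\pm$, averaged over $s$, is therefore within $(n+1)^2/J$ of
$$\mathbb E_{P_0}\widehat r\ \mp\ \frac{\bar a_\pi\bar a_m}{p}\,\mathbb E_{P_0}\chi(\widehat r).$$
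One of these two numbers is at distance at least $(\bar a_\pi\bar a_m/p)\,\mathbb E_{P_0}\chi(\widehat r)$ from $1-\alpha$. Let $J\to\infty$ and apply (E.1). ∎

## S.2 Proof of Theorem 3

To cover Algorithm 2 as well, we allow any $\mathcal D_1$-measurable start with $|z_0|\le\kappa$ and an initial list of total weight $1-W_0$. Let $\Sigma_0$ be the weighted sum of $\Phi$ over that list.

**The output is a distribution.** The stopping rule gives $|z_t|\le\kappa$ for all $t\le T$. Since $w_t=W_{t-1}-W_t$, the final list has total weight $1-W_T$. The probabilities in step 4 thus sum to one. Since $g\le1$ and $h\le n_3/k$, we have
$$|hW_Tz_T|\le\alpha_0W_T\le\alpha_0W',$$
so they are nonnegative.

**Step 2.** The update can be written as $W_{t-1}z_{t-1}=w_t\phi_{\lambda_t}(O_t')+W_tz_t$. Summing over $t\le T$ gives
$$W_0z_0=\sum_{t\le T}w_t\phi_{\lambda_t}(O'_t)+W_Tz_T .$$
The event $\{T\ge t\}$, and on it the pair $(w_t,\lambda_t)$, are determined by $\mathcal D_1,O'_1,\dots,O'_{t-1}$. Hence
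$$\mathbb E\Big[\sum_{t\le T}w_t\Phi(\lambda_t)+W_Tz_T\,\Big|\,\mathcal D_1\Big]=W_0z_0. \tag{E.2}$$

**Steps 3 and 4.** Whether a unit of $\mathcal D_3$ is read depends only on earlier units. This gives Wald's identity $\mathbb Eg=p\,\mathbb Eh$.

Since $\Phi(+\infty)=\alpha p$ and $\Phi(-\infty)=-(1-\alpha)p$, the mean of $\Phi(\widehat\lambda)$ over the final draw is
$$g\Big\{\Sigma_0+\sum_{t\le T}w_t\Phi(\lambda_t)\Big\}+p\,h\,W_Tz_T .$$
The pair $(g,h)$ is independent of $(\mathcal D_1,\mathcal D_2)$. Wald's identity and (E.2) therefore give
$$\mathbb E[\Phi(\widehat\lambda)\mid\mathcal D_1]=(\mathbb Eg)\,(\Sigma_0+W_0z_0). \tag{E.3}$$
In Algorithm 1 we have $\Sigma_0=z_0=0$, which proves the first claim. The coverage is $\mathbb EF(\widehat\lambda)$, so (2) gives (3).

**Exchangeability.** Let $G(o_1,\dots,o_{n+1})$ be the mean of $\phi_{\widehat\lambda}(o_{n+1})$ over the final draw, when the algorithm is run on $o_1,\dots,o_n$. The argument above did not use $p>0$, so $G$ has mean zero under every i.i.d. law.

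Fix $o_1,\dots,o_{n+1}$ and take $P=\sum_ic_i\delta_{o_i}$. The mean of $G$ is a homogeneous polynomial in $c$. It vanishes on the simplex, and hence identically. Its coefficient of $c_1\cdots c_{n+1}$ is the sum of $G$ over all permutations of $o_1,\dots,o_{n+1}$. That sum is therefore zero, and $G$ has mean zero under every exchangeable law. ∎

## S.3 Proof of Theorem 4

We use three standard inequalities here and in Section S.4.

- **Dvoretzky–Kiefer–Wolfowitz** (Massart, 1990). The Kolmogorov statistic $V$ of $m$ i.i.d. variables satisfies $\mathbb P(V>x)\le2e^{-2mx^2}$.
- **Hoeffding–Azuma.** If the increments of a martingale started at zero lie in predictable intervals of lengths $2c_t$, then $\mathbb P(\max_t|M_t|>x)\le2\exp\{-x^2/(2\sum_t c_t^2)\}$.
- **Bernstein.** If $Q$ is the empirical measure of $m$ draws from $P$ and $|\psi|\le2B$, then $|(Q-P)\psi|\le\|\psi\|_2\sqrt{2x/m}+4Bx/m$ with probability at least $1-2e^{-x}$.

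**Lemma 1.** *Suppose that Assumption 2 holds. Let $Q$ be the empirical measure of $m$ draws from $P$, and put $\Delta_Q=\sup_\lambda|(Q-P)\phi_\lambda|$.*

*(a) We have $\|\Delta_Q\|_2\le2B/\sqrt m$ and $\mathbb P(\Delta_Q>x)\le3\exp\{-mx^2/(4B^2)\}$.*

*(b) If $|z|\le\alpha_0p$, then $|\Phi(\lambda_Q(z))-z|\le\Delta_Q$. Also $Q\phi_{\lambda_Q(0)}=0$.*

*Proof.* (a) The supremum may be taken over ordinary thresholds $\theta\in\mathbb R$. Given the data, draw independent $\xi_i\in[-\infty,\infty]$ with distribution functions $\phi_\theta^+(O_i)/B$. Unconditionally they are i.i.d. with distribution function $P\phi_\theta^+/B$. Let $V^+$ be their Kolmogorov statistic, and define $V^-$ in the same way from $\phi^-$. Then
$$\Delta_Q/(2B)\le\mathbb E[(V^++V^-)/2\mid O_1,\dots,O_m].$$
Integrating the tail bound gives $\mathbb E(V^\pm)^2\le1/m$ and $\mathbb E\exp\{m(V^\pm)^2\}\le3$. Jensen's and Markov's inequalities give (a).

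(b) If $\lambda_Q(z)$ is finite, then $Q\phi_{\lambda_Q(z)}=z$ and the bound is immediate. If it is $-\infty$, then $\Phi(-\infty)\le z\le Q\phi_{-\infty}$, which gives the same bound. The case $+\infty$ is symmetric. Finally, $\lambda_Q(0)$ is infinite only if $Q\tau=0$, and then $Q\phi_{\pm\infty}=0$. ∎

**Lemma 2.** *Suppose that Assumption 2 holds, $\kappa\le\alpha_0p$, $|z_0|\le\kappa/4$, $n_1,n_2\ge1$ and $n\ge3$. Let $\Delta=\Delta_Q$ for the empirical measure $Q$ of $\mathcal D_1$, and let $\mathbb E_1$ denote expectation given $\mathcal D_1$.*

*(a) We have*
$$\Big\{\mathbb E_1\sum_{t\le T}w_t\Phi(\lambda_t)^2\Big\}^{1/2}\le\sqrt{W_0}\,\Big\{|z_0|+\tfrac32\beta\Delta+\beta B\sqrt{2/n_2}\Big\}.$$

*(b) If $4\beta\Delta\log n\le\kappa$, then $\mathbb E_1W_T\le\mathfrak C_\beta\{B^2\log n/(\kappa^2n_2)\}^\beta$.*

*Proof.* Write $N=n_2$ and define
$$\Pi_t=\prod_{j\le t}\frac1{1+\eta_j}=\prod_{i=1}^\beta\frac{N-t+i}{N+i},\qquad v_t=\eta_t\Pi_t=\Pi_{t-1}-\Pi_t,\qquad U_t=\sum_{j\le t}\eta_j .$$
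For $t\le T$ we have $W_t=W_0\Pi_t$ and $w_t=W_0v_t$. Also $\sum_{t>j}v_t\le\Pi_j$.

The process
$$M_t=\sum_{j\le\min(t,T)}\eta_j\{\phi_{\lambda_j}(O'_j)-\Phi(\lambda_j)\}$$
is a martingale. Its increments lie in predictable intervals of lengths $2B\eta_j$, and $\mathbb E_1M_t^2\le B^2\sum_{j\le t}\eta_j^2$.

By Lemma 1(b), $|\Phi(\lambda_j)-z_{j-1}|\le\Delta$ for $j\le T$. Summing the updates gives, for $t\le T$,
$$|z_t|\le|z_0|+\Delta U_t+|M_t|,\qquad |\Phi(\lambda_t)|\le|z_0|+\Delta(1+U_{t-1})+|M_{t-1}|. \tag{E.4}$$

(a) Exchanging the order of summation gives
$$\sum_tv_tU_{t-1}\le\sum_j\eta_j\Pi_j\le1,$$
$$\sum_tv_tU_{t-1}^2\le\sum_j(U_j^2-U_{j-1}^2)\Pi_j=\sum_jv_j(2U_{j-1}+\eta_j)\le2+\beta .$$
Since $\beta\ge2$, we have $\Pi_j\le2(N+1-j)^2/N^2$. Hence
$$\sum_tv_t\,\mathbb E_1M_{t-1}^2\le B^2\sum_j\eta_j^2\Pi_j\le2\beta^2B^2/N .$$
Apply Minkowski's inequality to the second bound in (E.4), and use $1+\sqrt{2+\beta}\le3\beta/2$.

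(b) Put $L=\lceil32\beta^3B^2\kappa^{-2}\log n\rceil$. If $L\ge N$, the claim follows from $W_T\le1$. Otherwise, for $t\le N-L$,
$$\eta_t\le\frac\beta L\le\frac{\kappa}{16B}\le\frac1{16},\qquad U_t\le\beta\log n,\qquad\sum_{j\le t}\eta_j^2\le\frac{\beta^2}{L} .$$
By Hoeffding–Azuma, $\max_{t\le N-L}|M_t|\le\kappa/4$ except with probability $2n^{-\beta}$.

On this event, (E.4) gives $|z_t|\le3\kappa/4$ for $t\le\min(T,N-L)$. Since $\frac{17}{16}\cdot\frac34+\frac1{16}<1$, the loop is not left at any $t\le N-L$. Thus $T\ge N-L$ and $W_T\le\Pi_{N-L}\le\{(L+\beta)/N\}^\beta$. Therefore
$$\mathbb E_1W_T\le\{(L+\beta)/N\}^\beta+2n^{-\beta},$$
which proves (b). ∎

**Proof of the theorem.** The hypothesis on $k$ gives $\kappa\le\alpha_0p/2$. Since $|\Phi(\pm\infty)|\le p$, Lemmas 1(a) and 2(a) give
$$\|\Phi(\widehat\lambda)\|_2\le\frac{3\beta B}{\sqrt{n_1}}+\frac{\sqrt2\,\beta B}{\sqrt{n_2}}+p\sqrt{q_n}\le\frac{8\beta B}{\sqrt n}+p\sqrt{q_n}.$$
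The first claim now follows from (2).

On the event $4\beta\Delta\log n\le\kappa$, every listed index has $|\Phi(\lambda_t)|\le\kappa+\Delta<\alpha_0p$, so it is finite. Also $W'\le W_T+\mathbf 1\{g<1\}$, and $\mathbb P(g<1)=\mathbb P\{{\rm Bin}(n_3,p)<k\}$. Lemmas 1(a) and 2(b) give
$$q_n\le3\exp\Big\{-\frac{n\kappa^2}{192\beta^2B^2\log^2n}\Big\}+\mathfrak C_\beta\Big(\frac{3B^2\log n}{\kappa^2n}\Big)^\beta+\mathbb P\{{\rm Bin}(n_3,p)<k\}.$$
The inequality $e^{-x}\le\beta!\,x^{-\beta}$ completes the proof. ∎

## S.4 Proof of Theorem 5

**Part (i).** The reading rule ensures $|S_j|\le\ell\delta\kappa/4$. Since $W_0\ge\delta$, it follows that $|z_0|\le\kappa/4$.

Given the other folds, $\lambda^{(j)}$ is fixed, and whether a unit of fold $j$ is read depends only on earlier units of that fold. Hence $\mathbb ES_j=\mathbb E[N_j\Phi(\lambda^{(j)})]$. Summing over $j$ gives $\mathbb E[\Sigma_0+W_0z_0]=0$, and (E.3) proves (i).

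**Part (ii).** Throughout, $n$ is large, so that $\ell\ge n/(4\log n)$, $n_1-\ell\ge n/2$ and $\kappa\le\alpha_0p$. Put $\zeta=n^{-(1+\nu)/2}$ and $\Lambda_n=\{\lambda:|\Phi(\lambda)|\le\rho_n\}$.

*A local bound.* We first show that for each $j$, with probability at least $1-n^{-3}$,
$$\sup_{\lambda\in\Lambda_n}|(Q_j-P)(\phi_\lambda-\phi_*)|\le\zeta. \tag{E.5}$$

Order $\Lambda$ lexicographically, and extend $\phi^\pm$ to $\Lambda$ by interpolation and limits. Put $\Psi_\lambda=\phi^+_\lambda+\phi^-_\lambda$. The function $P\Psi_\lambda$ is non-decreasing and takes every value between its two extremes. We can therefore choose $-\infty=\mu_0\le\dots\le\mu_n=+\infty$ so that $\psi_i=\Psi_{\mu_i}-\Psi_{\mu_{i-1}}$ satisfies $P\psi_i\le2B/n$. Since $0\le\psi_i\le2B$, also $\|\psi_i\|_2\le2B/\sqrt n$.

In each cell $[\mu_{i-1},\mu_i]$ that meets $\Lambda_n$, fix a point $\mu_i'\in\Lambda_n$. For $\lambda$ in that cell we have $|\phi_\lambda-\phi_{\mu'_i}|\le\psi_i$. Hence
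$$|(Q_j-P)(\phi_\lambda-\phi_*)|\le|(Q_j-P)(\phi_{\mu'_i}-\phi_*)|+|(Q_j-P)\psi_i|+4B/n .$$
The right side involves at most $2n$ functions. Each is bounded by $2B$ and has $L_2$ norm $O(n^{-\nu})$. By Bernstein's inequality and a union bound, it is $O(n^{-1/2-\nu}\log n+n^{-1}\log^2n)$ with probability at least $1-n^{-3}$. This proves (E.5).

*A good event.* Let $\mathcal E$ be the event, determined by $\mathcal D_1$, on which:

- (E.5) holds for every $j$;
- $\Delta\le\rho_n$, and $\Delta_{Q_{-j}}\le\rho_n$ for every $j$;
- $N_j=\ell$ for every $j$.

By Lemma 1(a), the second condition fails with probability at most $3(K+1)\exp\{-\log^2n/(8B^2)\}$.

For the third, condition on the other folds and suppose that $\Delta_{Q_{-j}}\le\rho_n$. Then $\lambda^{(j)}\in\Lambda_n$ by Lemma 1(b). By Hoeffding–Azuma, all partial sums in fold $j$ have absolute value at most $\ell\rho_n+\sqrt\ell\log n$, except with probability $2\exp\{-\log^2n/(2B^2)\}$. This bound is below $\ell\delta\kappa/4-B$, because $\delta\kappa$ is of order $\log^{-4}n$. Altogether $\mathbb P(\mathcal E^c)\le n^{-2}$.

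*The initial debt is small.* On $\mathcal E$, (E.5) also holds for $Q_{-j}$, which is an average of fold measures. Since $Q_{-j}\phi_{\lambda^{(j)}}=0$ and $P\phi_*=0$, we get
$$|\Phi(\lambda^{(j)})+Q_{-j}\phi_*|\le\zeta,\qquad |S_j/\ell-(Q_j-Q_{-j})\phi_*|\le2\zeta .$$
The leading terms cancel across folds, because $\sum_j(Q_j-Q_{-j})=0$. Thus on $\mathcal E$ we have $W_0=\delta$ and $|z_0|\le2\zeta/\delta$.

*Conclusion.* We split $\mathbb E\{\Phi(\widehat\lambda)+P_n\phi_*\}^2$ into four contributions.

1. The event $\mathcal E^c$ contributes at most $4B^2n^{-2}$.

2. On $\mathcal E$, the indices $\lambda^{(j)}$ have probability at most $1/K$ each. They contribute at most
$$2\zeta^2+2\,\mathbb E\{(Q_{-1}-P_n)\phi_*\}^2=2\zeta^2+2\sigma^2\Big(\frac1{n_1-\ell}-\frac1n\Big).$$
This is $O\{1/(n\log n)\}$, since $n-(n_1-\ell)=O(n/\log n)$.

3. On $\mathcal E$, the indices $\lambda_t$ have total weight at most $\delta$. By Lemmas 1(a) and 2(a), they contribute at most
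$$2\delta\,\mathbb E\Big\{\frac{2\zeta}\delta+\tfrac32\beta\Delta+\beta B\sqrt{2/n_2}\Big\}^2+\frac{2\delta\sigma^2}n=O\Big(\frac{\zeta^2}\delta+\frac\delta{n_2}\Big)=O\Big(\frac1{n\log n}\Big).$$

4. On $\mathcal E$, Lemma 2(b) applies. The remaining probability $W'$ therefore contributes $O\{(\log^6n/n)^\beta+(1-p)^{n_3}\}$.

Since $\beta\ge2$, the sum is $O\{1/(n\log n)\}$. The final assertion of (ii) follows from $\mathbb E(P_n\phi_*)^2=\sigma^2/n$.

**Part (iii).** Put $s=\sqrt n\,\|\Phi(\widetilde\lambda)\|_2$. We may assume that $s<\sigma$, and we have $\sigma\le B$. For small $|\epsilon|$, apply the hypothesis to $dP'=(1+\epsilon\phi_*)\,dP$:
$$\mathbb E\Big[\prod_{i=1}^n\{1+\epsilon\phi_*(O_i)\}\,\{\Phi(\widetilde\lambda)+\epsilon P(\phi_{\widetilde\lambda}\phi_*)\}\Big]=0 .$$
The left side is a polynomial in $\epsilon$, so its linear coefficient vanishes:
$$\mathbb E\,P(\phi_{\widetilde\lambda}\phi_*)=-\mathbb E\Big[\Phi(\widetilde\lambda)\sum_{i=1}^n\phi_*(O_i)\Big].$$
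As in the Cramér–Rao argument, Cauchy–Schwarz bounds the right side above by $s\sigma$. The left side is at least $\sigma^2-\sigma\,\mathbb E\|\phi_{\widetilde\lambda}-\phi_*\|_{L_2(P)}$.

By Assumption 3 and Chebyshev's inequality,
$$\sigma-s\le\mathbb E\|\phi_{\widetilde\lambda}-\phi_*\|_{L_2(P)}\le L_0n^{-\nu}+2B\,\mathbb P(|\Phi(\widetilde\lambda)|>\rho_n)\le L_0n^{-\nu}+\frac{2B^3}{\log^2n}.$$
Since $\sigma^2-s^2\le2B(\sigma-s)$, part (iii) follows. ∎

## S.5 Proofs of Theorems 6 and 1

**The assumptions.** If $C=0$, take $\phi^+=\widehat m_1$ and $\phi^-=1-\alpha$. Otherwise put $J=\min(C,D+1)$ and $\widehat\omega_0=0$. Summation by parts in (4) gives $\phi=\phi^+-\phi^-$ with
$$\phi^+=\widehat\omega_J\widehat m_{J+1},\qquad\phi^-=\sum_{j=1}^J(\widehat\omega_j-\widehat\omega_{j-1})\widehat m_j .$$
The weights $\widehat\omega_j$ are non-decreasing in $j$, so both parts lie in $[0,\overline\pi]$. This gives Assumption 1.

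If the $\widehat m_j$ are distribution functions, both parts are non-decreasing and right-continuous in $\theta$, and (4) has the required limits. This gives Assumption 2.

**The bias.** Let $\bar I_j$ and $\bar\tau$ be the conditional means of $I_j$ and $\tau$ given the full data. Under missingness at random, $\bar I_j$ is a function of $H_{j-1}$, and
$$\bar\tau=\pi_1^*\bar I_1,\qquad \bar I_j=\pi_j^*\bar I_{j-1}\quad(j\ge2).$$
Since $\mathbb E[m^*_{j+1}\mid H_{j-1}]=m_j^*$, it follows that
$$P[I_j\widehat\omega_j(m^*_{j+1}-m_j^*)]=0,\qquad P[\tau m_1^*]=pF(\theta).$$
Put $e_j=\widehat m_j-m_j^*$, so that $e_{D+2}=0$. Then (2) and (4) give
$$p\,b(\theta)=P[(\tau-I_1\widehat\omega_1)e_1]+\sum_{j=2}^{D+1}P[(I_{j-1}\widehat\omega_{j-1}-I_j\widehat\omega_j)e_j]=-\sum_{j=1}^{D+1}P[I_j\Gamma_je_j].$$
Cauchy–Schwarz gives $d\le p^{-1}\sum_jA_jE_j$. Theorem 3 completes the proof of Theorem 6.

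For Remark 4, note that when $j\ge2$,
$$P[I_j\Gamma_je_j]=\mathbb E\big[\bar I_1\,\widehat\omega_{j-1}\,\pi_2^*\cdots\pi_{j-1}^*\,(\pi_j^*/\widehat\pi_j-1)\,e_j\big].$$
Hölder's inequality with exponents $(4,4,2)$ bounds this by the stagewise product of PKT. For $j=1$ our norms are no larger than theirs.

Theorem 1 is the case $D=0$, combined with Theorem 4 and Remark 2. ∎
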